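\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, width=160mm, top=25mm, bottom=25mm]{geometry}
\usepackage[colorlinks, allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:cores}}
\newtheorem*{introB}{Theorem~\ref{thm:positive}}
\newtheorem*{introC}{Theorem~\ref{thm:counter}}
\newtheorem*{introD}{Theorem~\ref{thm:symmetric}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Sph}{\mathrm{S}}
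\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{c\ell}

\title{{\bf Real Spherical Varieties}\\ Algebraic and Non-Algebraic Classes\\ in the Cohomology of their Real Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mod 2 cohomology of a real flag variety, or of a smooth complete real toric variety, is spanned by classes of subvarieties. We show that this fails for real spherical varieties. The obstruction is carried by finitely many compact homogeneous spaces attached to the variety. It vanishes for all horospherical varieties and for all spherical varieties under quasi-split groups. On the other hand, we construct a smooth projective spherical variety of dimension ten with a class of degree two that is algebraic in no model of its real locus. We also determine the simply connected irreducible compact symmetric spaces that carry such a class: there are exactly three.
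\end{abstract}

\tableofcontents

\section*{Introduction}

A smooth complete real variety is \emph{totally algebraic} when the cycle class map of Borel and Haefliger \cite{BH} is onto, that is, when the mod 2 homology of its real locus is spanned by subvarieties. This article decides whether spherical varieties have this property. Recall that a normal variety under a connected reductive group is \emph{spherical} when, over $\C$, a Borel subgroup has an open orbit. Over the complex numbers, the cohomology of a smooth complete spherical variety is entirely algebraic, \textit{cf.} \cite{FMSS}. Over the real numbers, the group need not have a real Borel subgroup, and the variety need not have an algebraic cell decomposition.

The answer is nevertheless positive for the two basic families. For real flag manifolds, this follows from the work of Duistermaat, Kolk and Varadarajan \cite{DKV}. For toric varieties under an arbitrary real torus, it is a theorem of Chenal and Manzaroli \cite{CM}. In addition, Benoist and Wittenberg \cite{BW2} proved that the first homology group is algebraic for compactifications of homogeneous spaces of connected linear groups. In the other direction, Benedetti and Ded\`o \cite{BD}, and then Teichner \cite{Tei}, built manifolds without any totally algebraic model. To our knowledge, the case of general spherical varieties had not been decided, although we have not seen it printed as a conjecture.

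There are three sections. The first reduces the question to compact homogeneous spaces. The second gives the positive results, and the third the counterexamples.

\paragraph{Anisotropic Cores.} Let $X$ be a smooth projective spherical variety under a real reductive group $G$, and let $A$ be a maximal split torus of $G$. We call \emph{cores} of $X$ the components of $X^A$ that have a real point. The real locus of a core is a single orbit of a compact connected Lie group. The cores control the cycle class map, up to shifts $d(Z)$ given by the weights of $A$.

\begin{introA}
Let $X$ be a smooth projective real spherical variety. For every integer $k$, there is an isomorphism:
\[
\bigoplus_{Z\textnormal{ core}} H_{k-d(Z)}\big(Z(\R)\big)\longrightarrow H_k\big(X(\R)\big),
\]
which identifies the subgroups of algebraic classes. In particular, $X$ is totally algebraic if and only if all its cores are.
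\end{introA}

\paragraph{Totally Algebraic Families.} In two large families, the real loci of the cores are products of circles. The first family contains both the flag varieties and the toric varieties.

\begin{introB}
Let $X$ be a smooth complete spherical variety under a real reductive group $G$. If $X$ is horospherical, or if $G$ is quasi-split, then $X$ is totally algebraic.
\end{introB}

We also show that the classes of degree one are algebraic on every smooth complete spherical variety, \textit{cf.} Proposition~\ref{prop:degree_one}.

\paragraph{Non-Algebraic Classes.} Algebraicity can fail in degree two. Our smallest example is a twisted product of four spheres and two circles.

\begin{introC}
There is a smooth projective real variety of dimension $10$, spherical under $\SO_3^4\times\SO_2^2$, whose real locus carries a non-algebraic class of degree two. The same holds in dimension $14$ under $\SO_3^7$. In both cases, no totally algebraic smooth projective variety has a real locus of the same homotopy type.
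\end{introC}

The failure is not confined to compact groups: it also occurs under the simple groups $\mathrm{SL}_n(\HH)$ for $n\geq 7$, \textit{cf.} Corollary~\ref{cor:quaternion}. Nor does it require a fundamental group.

\begin{introD}
Let $M$ be a simply connected irreducible compact symmetric space, with its homogeneous algebraic structure. The group $H^2(M)$ is algebraic if and only if $M$ is none of:
\[
E_6/\mathrm{PSp}(4),\qquad E_7/\big(\mathrm{SU}(8)/\{\pm1\}\big),\qquad E_8/\big(\mathrm{Spin}(16)/(\Z/2)\big).
\]
For these three spaces, $H^2(M)$ has order two, and its generator is not algebraic on any smooth projective variety whose real locus is homotopy equivalent to $M$.
\end{introD}

We do not list all the totally algebraic cores, and we do not know whether ten is the smallest dimension of a counterexample.

\section*{General Notations and Conventions}

\paragraph{Coefficients.} Homology and cohomology have coefficients in $\F_2$ unless another ring is displayed.

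\paragraph{Groups and Varieties.} Varieties and algebraic groups are defined over $\R$, and reductive groups are connected. Spherical varieties are geometrically integral. A Borel subgroup has finitely many orbits on a complex spherical variety, \textit{cf.} \cite{Bri,Vin}. For the structure of reductive groups, we refer to \cite{Bor}.

A reductive group $K$ is \emph{anisotropic} when it contains no non-trivial split torus, or equivalently when $K(\R)$ is compact. The functor $K\mapsto K(\R)$ is an equivalence between such groups and compact connected Lie groups. It matches algebraic subgroups with closed subgroups, \textit{cf.} \cite[Chapter~5]{OV}.

\paragraph{Compactifications.} Resolution of singularities can be made projective and equivariant, \textit{cf.} \cite[Chapter~3]{Kol}. By Chevalley's theorem, a homogeneous space $K/H$ is an orbit in the projectivisation of a representation. Resolving the closure of this orbit gives a smooth projective equivariant compactification, with a $K$-linearised ample line bundle.

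\paragraph{Algebraic Classes.} For a complete variety $X$, the \emph{algebraic classes} form the image of $\cl:\CH_k(X)\rightarrow H_k(X(\R))$. When $X$ is smooth, we identify homology and cohomology by Poincar\'e duality. We use two properties of $\cl$.
\begin{enumerate}
\item[(C1)] It commutes with proper push-forward. On smooth complete varieties, it commutes with pull-backs and products, and it sends the Chern classes of a vector bundle to the Stiefel--Whitney classes of its real locus. See \cite[\S5]{BH} and \cite[\S1]{BW1}.
\item[(C2)] If $Y$ is a subvariety of a smooth projective variety $X$, then $\cl(Y)^2$ is the reduction mod 2 of the restriction to $X(\R)$ of the integral cohomology class of $Y(\C)$. See \cite{AK} and \cite{Kra}.
\end{enumerate}
If an open subset $U\subset X$ contains $X(\R)$, then the subvarieties that miss $U$ have class zero. Hence the algebraic classes depend only on $U$, and we also speak of the algebraic classes of $U$.

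\section{Anisotropic Cores}

\subsection{Compact Homogeneous Spaces}

Let $K$ be an anisotropic reductive group and $H$ an algebraic subgroup. The following lemma is classical.

\begin{lem}\label{lem:transitive}
The group $K(\R)$ acts transitively on the real locus of $K/H$.
\end{lem}

\begin{proof}
Let $x$ be the base point, and let $g\in K(\C)$ be such that $gx$ is real. Then $g^{-1}\bar g$ belongs to $H(\C)$. The polar decomposition reads $g=k\exp(i\xi)$, with $k\in K(\R)$ and $\xi$ in the Lie algebra of $K(\R)$. Thus $g^{-1}\bar g=\exp(-2i\xi)$.

Let $f$ be a regular function on $K_\C$ that vanishes on $H_\C$. The function $t\mapsto f(\exp(it\xi))$ is a linear combination of real exponentials and vanishes at all even integers. It is therefore zero. It follows that $\exp(i\xi)$ belongs to $H(\C)$, and $gx=kx$.
\end{proof}

\begin{prop}\label{prop:one_orbit}
Let $Z$ be a smooth, complete, geometrically integral $K$-variety. Assume that $Z$ has a real point and that $K_\C$ has an open orbit in $Z_\C$. Then $Z(\R)$ is contained in the open orbit and is a single orbit of $K(\R)$.
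\end{prop}

\begin{proof}
The open orbit is unique, so it comes from an open subset $U$ of $Z$. Since $Z$ is smooth, $U(\R)$ is dense in $Z(\R)$. In particular, $U$ has a real point and is of the form $K/H$. By Lemma~\ref{lem:transitive}, $U(\R)$ is a single orbit, hence compact. Being dense and closed, it equals $Z(\R)$.
\end{proof}

\begin{lem}\label{lem:easy_classes}
The classes of degrees $0$ and $1$ of $K/H$ are algebraic. If $H$ contains the derived group of $K$, then $K/H$ is isomorphic to a power of $\SO_2$ and all its classes are algebraic.
\end{lem}

\begin{proof}
Let $M$ be the real locus of $K/H$. It is connected, so $H^0(M)$ is spanned by the fundamental class.

A non-zero class $w\in H^1(M)$ defines a connected double cover $M'\rightarrow M$. The action of $K(\R)$ lifts to a transitive action on $M'$ of a connected cover $\tilde K(\R)$ of degree at most two. Let $\tilde H$ be the preimage of $H$ in $\tilde K$. Its action on the fibre over the base point is a character $\tilde H\rightarrow\{\pm1\}$. The associated line bundle on $\tilde K/\tilde H=K/H$ is algebraic, and $w$ is its first Stiefel--Whitney class. This bundle extends to a smooth compactification, so $w$ is algebraic by (C1).

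If $H$ contains the derived group, then $K/H$ is an anisotropic torus, hence isomorphic to some $\SO_2^q$. The homology of $(\Sph^1)^q$ is spanned by the coordinate subtori, which are algebraic.
\end{proof}

\subsection{Fixed Points of a Maximal Split Torus}

From now on, $G$ is a reductive group, $A$ is a maximal split torus of $G$, and $L$ is the centraliser of $A$. The group $K_G=L/A$ is reductive and anisotropic. If $B$ is a Borel subgroup of $G_\C$ containing $A_\C$, then $B\cap L_\C$ is a Borel subgroup of $L_\C$.

\begin{dfn}
Let $X$ be a smooth projective spherical $G$-variety. A \emph{core} of $X$ is a connected component of $X^A$ that has a real point.
\end{dfn}

A core is smooth and projective, and it is geometrically integral because it has a real point. The connected group $L$ preserves it and acts through $K_G$.

\begin{prop}\label{prop:core_spherical}
Every core $Z$ is a spherical $K_G$-variety. Its real locus is a single orbit of $K_G(\R)$, contained in the open orbit.
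\end{prop}

\begin{proof}
Let $B$ be a Borel subgroup of $G_\C$ containing $A_\C$. Consider a $B$-orbit $O$ of $X_\C$ and a point $x\in O^A$. The differential $\mathrm{Lie}(B)\rightarrow T_xO$ of the orbit map is surjective and $A$-equivariant. Taking invariants, we obtain a surjection:
\[
\mathrm{Lie}(B\cap L_\C)\longrightarrow (T_xO)^A=T_x(O^A).
\]
Hence the orbits of $B\cap L_\C$ in $O^A$ are open, and there are finitely many of them. Since $B$ has finitely many orbits in $X_\C$, the Borel subgroup $B\cap L_\C$ has finitely many orbits in $Z_\C$. One of them is open. The last assertion is Proposition~\ref{prop:one_orbit}.
\end{proof}

Conversely, every spherical homogeneous space of $K_G$ with a real point appears in this way.

\begin{prop}\label{prop:induction}
Let $K_G/H$ be a spherical homogeneous space. There is a smooth projective spherical $G$-variety one of whose cores has open orbit $K_G/H$.
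\end{prop}

\begin{proof}
Let $Z$ be a smooth projective equivariant compactification of $K_G/H$. Let $P$ be a minimal real parabolic subgroup with Levi factor $L$. It acts on $Z$ through $P\rightarrow L\rightarrow K_G$. The variety $X=G\times^PZ$ is smooth and projective.

Let $N^-$ be the unipotent radical of the opposite parabolic subgroup, and $B_L$ a Borel subgroup of $L_\C$. The product $N^-\times Z$ is open in $X$, so the Borel subgroup $N^-_\C B_L$ of $G_\C$ has an open orbit. Finally, the base point of $G/P$ is an isolated fixed point of $A$, and $A$ acts trivially on the fibre $Z$ above it. Thus $Z$ is a core.
\end{proof}

\subsection{Decomposition of the Homology}

Let $X$ be a smooth projective spherical $G$-variety. We embed $X$ equivariantly in the projectivisation of a representation of $A$, and we choose a cocharacter $\lambda:\Gm\rightarrow A$ that separates the weights. Then $X^\lambda=X^A$. For a component $Z$ of this locus, we write $d(Z)$ for the number of positive weights of $\lambda$ on the tangent space of $X$ at a point of $Z$, counted with multiplicity. In particular:
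\begin{equation}\label{eq:weight_bound}
d(Z)\leq \dim X-\dim Z.
\end{equation}

We use the motivic form of the Bia\l ynicki-Birula decomposition, due to Karpenko and Brosnan, \textit{cf.} \cite[\S3]{Bro}. It holds for any smooth projective variety with an action of $\Gm$ over any field. It states that the Chow motive of $X$ is the direct sum of the motives of the fixed components $Z$, each twisted by $d(Z)$.

\begin{thm}\label{thm:cores}
Let $X$ be a smooth projective real spherical variety. For every integer $k$, there is an isomorphism:
\[
\bigoplus_{Z\textnormal{ core}} H_{k-d(Z)}\big(Z(\R)\big)\longrightarrow H_k\big(X(\R)\big),
\]
which identifies the subgroups of algebraic classes. In particular, $X$ is totally algebraic if and only if all its cores are.
\end{thm}

\begin{proof}
The motivic decomposition provides, for each component $Z$ of $X^A$, two correspondences:
\[
\alpha_Z\in\CH_{\dim Z+d(Z)}(Z\times X),\qquad \beta_Z\in\CH_{\dim X-d(Z)}(X\times Z).
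\]
They satisfy $\sum_Z\alpha_Z\beta_Z=\mathrm{id}_X$, $\beta_Z\alpha_Z=\mathrm{id}_Z$, and $\beta_{Z'}\alpha_Z=0$ for $Z'\neq Z$. The real locus of a product is the product of the real loci. Hence $\cl(\alpha_Z)$ and $\cl(\beta_Z)$ define maps between $H_{k-d(Z)}(Z(\R))$ and $H_k(X(\R))$, by pull-back, product and push-forward. By (C1), these maps satisfy the same identities and preserve algebraic classes. The components without real points contribute nothing, and the theorem follows.
\end{proof}

\section{Totally Algebraic Families}

\subsection{Reduction to Projective Varieties}

\begin{lem}\label{lem:descent}
Let $f:X'\rightarrow X$ be a birational morphism of smooth complete varieties. If $H_k(X'(\R))$ is algebraic, then so is $H_k(X(\R))$.
\end{lem}

For blow-ups, the corresponding descent of total algebraicity is proved in \cite[\S4.2]{CM}.

\begin{proof}
We have $f_*[X']=[X]$, so (C1) gives $f_*[X'(\R)]=[X(\R)]$. By the projection formula, $f_*(f^*u\cap[X'(\R)])=u\cap[X(\R)]$ for every cohomology class $u$. Thus $f_*$ is onto in homology, and it preserves algebraic classes.
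\end{proof}

\begin{lem}\label{lem:chow}
Let $X$ be a smooth complete spherical $G$-variety. There is an equivariant birational morphism $X'\rightarrow X$ with $X'$ smooth and projective.
\end{lem}

\begin{proof}
Sumihiro's equivariant Chow lemma \cite[Theorem~2]{Sum} gives a projective $G_\C$-variety $X_1$ with an equivariant birational morphism to $X_\C$. This morphism is an isomorphism over the open orbit. The conjugate variety $X_2$ has the same properties. Let $Y$ be the closure of the open orbit, embedded diagonally in $X_1\times X_2$. It is projective and stable under the real structure that exchanges the factors, so it descends to a real $G$-variety. Its two maps to $X_\C$ agree on a dense open subset. Hence they coincide and define a real morphism to $X$. We take for $X'$ an equivariant resolution of $Y$.
\end{proof}

\begin{prop}\label{prop:degree_one}
If $X$ is a smooth complete real spherical variety, then $H^1(X(\R))$ is algebraic.
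\end{prop}

\begin{proof}
By Lemmas~\ref{lem:descent} and~\ref{lem:chow}, we may assume that $X$ is projective. We apply Theorem~\ref{thm:cores} with $k=\dim X-1$. By (\ref{eq:weight_bound}), we have $k-d(Z)\geq\dim Z-1$ for every core $Z$. Hence only the cohomology classes of degrees $0$ and $1$ of the cores contribute. They are algebraic by Proposition~\ref{prop:core_spherical} and Lemma~\ref{lem:easy_classes}.
\end{proof}

\subsection{Horospherical Varieties and Quasi-Split Groups}

A spherical variety is \emph{horospherical} when a complex point of its open orbit is fixed by a maximal unipotent subgroup of $G_\C$. The group $G$ is \emph{quasi-split} when it has a real Borel subgroup, or equivalently when $L$ is a torus.

\begin{lem}\label{lem:horo}
Let $X$ be a smooth projective horospherical $G$-variety. The open orbit of every core of $X$ is isomorphic to a power of $\SO_2$.
\end{lem}

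\begin{proof}
Let $U$ be a maximal unipotent subgroup of $G_\C$. The closed set $X_\C^U$ is stable under a Borel subgroup, so $G_\C\cdot X_\C^U$ is closed. It contains the open orbit and therefore equals $X_\C$. Thus the stabiliser of every complex point contains a conjugate of $U$.

Let $z$ be a real point of a core, and let $S$ be the identity component of its stabiliser in $G_\C$. We choose a Borel subgroup of $S$ containing $A_\C$. Its unipotent radical $U'$ is a maximal unipotent subgroup of $S$. Since $S$ contains a conjugate of $U$, the group $U'$ is a maximal unipotent subgroup of $G_\C$. Its normaliser is a Borel subgroup of $G_\C$ containing $A_\C$. Hence $U'\cap L_\C$ is a maximal unipotent subgroup of $L_\C$, and it fixes $z$.

Let $H$ be the stabiliser of $z$ in $K_G$. We have just shown that $H_\C$ contains the unipotent radical of a Borel subgroup $B$ of $(K_G)_\C$. As $H$ is real, $H_\C$ also contains the unipotent radical of the conjugate subgroup $\bar B$. The unipotent radical of $B\cap\bar B$ is defined over $\R$, and it is trivial because $K_G(\R)$ is compact. So $B$ and $\bar B$ are opposite, and their unipotent radicals generate the derived group. We conclude by Lemma~\ref{lem:easy_classes}.
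\end{proof}

\begin{thm}\label{thm:positive}
Let $X$ be a smooth complete spherical variety under a real reductive group $G$. If $X$ is horospherical, or if $G$ is quasi-split, then $X$ is totally algebraic.
\end{thm}

\begin{proof}
The hypotheses depend only on $G$ and on the open orbit. By Lemmas~\ref{lem:descent} and~\ref{lem:chow}, we may thus assume that $X$ is projective. The open orbit of every core is then a power of $\SO_2$. In the horospherical case, this is Lemma~\ref{lem:horo}. In the quasi-split case, it holds because $K_G$ is a torus. The cores are totally algebraic by Lemma~\ref{lem:easy_classes}, and Theorem~\ref{thm:cores} applies.
\end{proof}

The same argument computes the Betti numbers.

\begin{cor}
If the variety $X$ of Theorem~\ref{thm:positive} is projective, then:
\[
\sum_k\dim H_k\big(X(\R)\big)\,t^k=\sum_{Z\textnormal{ core}}t^{d(Z)}(1+t)^{\dim Z}.
\]
\end{cor}

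\section{Non-Algebraic Classes}

\subsection{An Obstruction}

We use the obstruction that underlies the examples of Teichner \cite{Tei}: the square of an algebraic class has an integral lift.

\begin{lem}\label{lem:obstruction}
Let $M$ be a closed manifold with $H_4(M;\Q)=0$, and let $v\in H^2(M)$. Assume that there are a closed oriented $4$-manifold $N$ and a map $j:N\rightarrow M$ such that $\langle j^*v^2,[N]\rangle\neq0$. Then, for every smooth projective variety $Y$ and every homotopy equivalence $h:Y(\R)\rightarrow M$, the class $h^*v$ is not algebraic.
\end{lem}

\begin{proof}
Suppose that $h^*v$ is algebraic. Squaring is additive mod 2, so (C2) shows that $v^2$ is the reduction of a class $u\in H^4(M;\Z)$. The integer $\langle u,j_*[N]\rangle$ is odd. But $j_*[N]$ is a torsion class, so this integer is zero, a contradiction.
\end{proof}

\subsection{Twisted Products of Spheres and Circles}

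Let $\Gamma=\F_2^3$, and let $a,b,c$ be the coordinate forms. Given linear forms $a_1,\dots,a_m$ and $b_1,\dots,b_q$ on $\Gamma$, we let $\gamma\in\Gamma$ act on $(\Sph^2)^m\times(\Sph^1)^q$ as follows. It multiplies the $i$-th sphere by $(-1)^{a_i(\gamma)}$ and the $l$-th circle by $(-1)^{b_l(\gamma)}$. We consider two choices of forms:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|l|c}
Quotient & $(m,q)$ & $a_1,\dots,a_m$ & $b_1,\dots,b_q$\\
\hline\hline
$M_{10}$ & $(4,2)$ & $a,\ a+b,\ a+c,\ a+b+c$ & $b,\ c$\\
\hline
$M_{14}$ & $(7,0)$ & $a,\ a+b,\ a+c,\ a+b+c,\ b,\ c,\ b+c$ & none
\end{tabular}
\end{center}
In both cases, the forms $a_i$ are distinct, non-zero, and span the dual of $\Gamma$. The action is therefore free. In the next four lemmas, $M$ is either of the two quotient manifolds, and $\tilde M=(\Sph^2)^m\times(\Sph^1)^q$. We denote by $x_i\in H^2(\tilde M)$ the pull-back of the generator of the $i$-th sphere.

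\begin{lem}\label{lem:M_spherical}
The manifold $M$ is the real locus of a smooth projective spherical variety under the anisotropic group $K=\SO_3^m\times\SO_2^q$.
\end{lem}

\begin{proof}
Let $Q=\{x^2+y^2+z^2=1\}$. Its complexification is the complement of the diagonal in $\Proj^1_\C\times\Proj^1_\C$, on which a Borel subgroup of $\mathrm{PGL}_2(\C)=\SO_3(\C)$ has an open orbit. Thus $V=Q^m\times\SO_2^q$ is a spherical homogeneous space of $K$, with real locus $\tilde M$. The action of $\Gamma$ is algebraic, is free on $V(\C)$, and commutes with $K$. Hence $V/\Gamma$ is again a spherical homogeneous space. By Lemma~\ref{lem:transitive}, its real locus is a single orbit of $K(\R)$, so it equals $\tilde M/\Gamma$. By Proposition~\ref{prop:one_orbit}, a smooth projective equivariant compactification has the same real locus.
\end{proof}

\begin{lem}\label{lem:b4}
The group $H_4(M;\Q)$ vanishes.
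\end{lem}

\begin{proof}
It is the space of $\Gamma$-invariants of $H_4(\tilde M;\Q)$. The latter has a basis made of the products of two spheres and, when $q=2$, of the products of one sphere with the two circles. Multiplication by $-1$ has degree $-1$ on $\Sph^2$ and degree $1$ on $\Sph^1$. Hence $\Gamma$ acts on these basis vectors through the characters $(-1)^{a_i+a_j}$, with $i\neq j$, and $(-1)^{a_i}$. None of them is trivial.
\end{proof}

\begin{lem}\label{lem:class}
There is a class $v\in H^2(M)$ whose pull-back to $\tilde M$ is $x_1+\cdots+x_m$.
\end{lem}

\begin{proof}
Let $W=(\Sph^1)^q\times_\Gamma E\Gamma$ be the Borel construction. A linear form $s$ on $\Gamma$ defines a real line bundle $L_s$ on $W$. We denote its first Stiefel--Whitney class by $s$ as well. Since $\Gamma$ acts freely, $M$ is homotopy equivalent to $\tilde M\times_\Gamma E\Gamma$. This space is the fibre product over $W$ of the sphere bundles of $L_{a_i}^{\oplus3}$.

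In the mod 2 Serre spectral sequence of this fibration, the local systems are trivial and the fibre $(\Sph^2)^m$ has no cohomology in degree one. The class $x_i$ transgresses to $w_3(L_{a_i}^{\oplus 3})=a_i^3$. Hence $\sum x_i$ extends from the fibre to the total space as soon as $\sum a_i^3$ vanishes in $H^3(W)$. In $\F_2[a,b,c]$, we have:
\begin{equation}\label{eq:cubes}
a^3+(a+b)^3+(a+c)^3+(a+b+c)^3=b^3+c^3+(b+c)^3=b^2c+bc^2.
\end{equation}
For $M_{14}$, the first equality says that $\sum a_i^3=0$. For $M_{10}$, the two circles give nowhere vanishing sections of $L_b^{\oplus2}$ and $L_c^{\oplus2}$ over $W$. Thus $b^2=c^2=0$ in $H^2(W)$, and (\ref{eq:cubes}) vanishes in $H^3(W)$.

We obtain a class $v$ that restricts to $\sum x_i$ on the fibre. When $q=0$, the proof is complete. When $q=2$, the pull-back of $v$ to $\tilde M$ is $\sum x_i+\varepsilon t$, where $\varepsilon\in\F_2$ and $t$ generates $H^2(\Sph^1\times\Sph^1)$. It remains to see that $\varepsilon=0$.

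Let $\rho_\theta$ be the rotation of angle $\theta$ about the vertical axis, and let $p$ be a point of the equator of $\Sph^2$. The torus:
\[
(\theta,\varphi)\longmapsto\big(p,\ \rho_\theta p,\ \rho_\varphi p,\ \rho_{\theta+\varphi}p,\ e^{i\theta},\ e^{i\varphi}\big)
\]
is stable under the subgroup $\ker a$ of $\Gamma$, which has order four. The image of its fundamental class in $H_2(M)$ is therefore zero. On this torus, each $x_i$ evaluates to $0$ and $t$ evaluates to $1$. Hence $\varepsilon=0$.
\end{proof}

\begin{lem}\label{lem:cycle}
Let $N=(\Sph^2\times\Sph^2)/\{\pm1\}$, where $-1$ acts antipodally on both factors. The manifold $N$ is orientable, and there is a map $j:N\rightarrow M$ such that $j^*v^2\neq0$.
\end{lem}

\begin{proof}
The involution reverses the orientation of each factor, so $N$ is orientable. Let $\gamma=(1,0,0)\in\Gamma$. It acts antipodally on the first four spheres and trivially on the other factors of $\tilde M$. We fix a point $*$ in the product of these other factors. The map:
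\[
\Sph^2\times\Sph^2\longrightarrow\tilde M,\qquad (p,p')\longmapsto(p,p',p',p',*),
\]
intertwines $-1$ and $\gamma$, so it induces a map $j:N\rightarrow M$. Let $x$ and $x'$ be the two generators of $H^2(\Sph^2\times\Sph^2)$. By Lemma~\ref{lem:class}, the pull-back of $j^*v$ to $\Sph^2\times\Sph^2$ is $x+3x'=x+x'$.

The diagonal descends to a projective plane in $N$, whose normal bundle is isomorphic to its tangent bundle. Its dual class $\delta\in H^2(N)$ thus satisfies $\langle\delta^2,[N]\rangle=\chi(\Proj^2(\R))=1$. The class $\delta$ also pulls back to $x+x'$.

Let $w$ be the generator of $H^1(N)=\F_2$. By the Gysin sequence of the double cover, $j^*v-\delta$ is a multiple of $w^2$. The class $w$ is pulled back by the first projection $N\rightarrow\Proj^2(\R)$, so $w^4=0$. Therefore $j^*v^2=\delta^2\neq0$.
\end{proof}

\begin{thm}\label{thm:counter}
There is a smooth projective real variety of dimension $10$, spherical under $\SO_3^4\times\SO_2^2$, whose real locus carries a non-algebraic class of degree two. The same holds in dimension $14$ under $\SO_3^7$. In both cases, no totally algebraic smooth projective variety has a real locus of the same homotopy type.
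\end{thm}

\begin{proof}
The varieties are those of Lemma~\ref{lem:M_spherical}. By Lemmas~\ref{lem:b4}, \ref{lem:class} and~\ref{lem:cycle}, the class $v$ meets the hypotheses of Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{cor}\label{cor:quaternion}
For every $n\geq7$, there is a smooth projective spherical variety under $\mathrm{SL}_n(\HH)$ that is not totally algebraic.
\end{cor}

\begin{proof}
For $G=\mathrm{SL}_n(\HH)$, the group $L$ consists of the diagonal matrices of $G$. Letting the first seven entries act by conjugation on the imaginary quaternions, we get a surjection $K_G\rightarrow\SO_3^7$. The homogeneous space with real locus $M_{14}$ is therefore spherical under $K_G$. By Proposition~\ref{prop:induction}, it is the open orbit of a core of a smooth projective spherical $G$-variety. This variety is not totally algebraic by Theorems~\ref{thm:cores} and~\ref{thm:counter}.
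\end{proof}

\subsection{Simply Connected Symmetric Spaces}

Let $M$ be a simply connected irreducible compact symmetric space. We write $M=K/H$, where $K$ is a simply connected compact Lie group and $H$ is connected. The corresponding algebraic homogeneous space is spherical, \textit{cf.} \cite{Vus}. By Proposition~\ref{prop:one_orbit}, $M$ is the real locus of each of its smooth complete equivariant embeddings. Since $\pi_1(K)=\pi_2(K)=0$, we have:
\begin{equation}\label{eq:H2}
\pi_2(M)=\pi_1(H)\qquad\textnormal{and}\qquad H^2(M)=\mathrm{Hom}\big(\pi_1(H),\F_2\big).
\end{equation}

\begin{lem}\label{lem:index_one}
Assume that $\pi_1(H)$ has order two and that $\pi_3(H)\rightarrow\pi_3(K)$ is bijective. Then the generator $v$ of $H^2(M)$ meets the hypotheses of Lemma~\ref{lem:obstruction}.
\end{lem}

\begin{proof}
Recall that $\pi_2(H)=0$ and that $\pi_4(K)$ is finite. The homotopy exact sequence shows that $\pi_3(M)=0$ and that $\pi_4(M)$ is a quotient of $\pi_4(K)$. Thus $\pi_k(M)$ is finite for $k\leq4$, and $H_4(M;\Q)=0$ by the rational Hurewicz theorem.

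Let $\Proj^1(\C)\rightarrow M$ represent the generator of $\pi_2(M)$. Since $\pi_3(M)=0$, it extends to a map $j:\Proj^2(\C)\rightarrow M$. The class $j^*v$ generates $H^2(\Proj^2(\C))$, so its square is non-zero.
\end{proof}

\begin{thm}\label{thm:symmetric}
Let $M$ be a simply connected irreducible compact symmetric space, with its homogeneous algebraic structure. The group $H^2(M)$ is algebraic if and only if $M$ is none of:
\[
E_6/\mathrm{PSp}(4),\qquad E_7/\big(\mathrm{SU}(8)/\{\pm1\}\big),\qquad E_8/\big(\mathrm{Spin}(16)/(\Z/2)\big).
\]
For these three spaces, $H^2(M)$ has order two, and its generator is not algebraic on any smooth projective variety whose real locus is homotopy equivalent to $M$.
\end{thm}

Here $\mathrm{Sp}(4)$ is the compact symplectic group of rank four. The three spaces have Cartan types EI, EV and EVIII, and dimensions $42$, $70$ and $128$.

\begin{proof}
For these three spaces, $H$ is simple and $\pi_1(H)$ has order two. The map $\pi_3(H)\rightarrow\pi_3(K)$ between infinite cyclic groups is the multiplication by the Dynkin index of $H$ in $K$. For $A_7\subset E_7$ and $D_8\subset E_8$, the roots of $H$ are roots of $K$ and all roots have the same length, so the index is one. For $C_4\subset E_6$, the $27$-dimensional representation of $E_6$ restricts to the primitive part of $\bigwedge^2\C^8$. Both representations have index $6$, in the normalisation where $\C^8$ has index $1$. The index of the subgroup is again one. Lemmas~\ref{lem:index_one} and~\ref{lem:obstruction} prove the last assertion.

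For the other spaces, we use homogeneous bundles. A homomorphism $\rho:H\rightarrow\SO(r)$, with $r\geq2$, defines an algebraic vector bundle on $K/H$. Its second Stiefel--Whitney class is algebraic by (C1), applied to a locally free resolution of a coherent extension to a smooth projective compactification. Under (\ref{eq:H2}), this class is the map $\pi_1(H)\rightarrow\pi_1(\SO(r))\otimes\F_2=\F_2$ induced by $\rho$. We now go through Cartan's list, \textit{cf.} \cite[Chapter~X]{Hel}.
\begin{enumerate}
\item[(i)] For the simple groups, the spheres of dimension at least three, and the types AII, CII, EIV and FII, the group $H$ is simply connected. Hence $H^2(M)=0$.
\item[(ii)] For the Hermitian spaces, $\pi_1(H)=\Z$. We take for $\rho$ the projection $H\rightarrow H/[H,H]\cong\SO(2)$.
\item[(iii)] For $\mathrm{SU}(n)/\SO(n)$ with $n\geq3$, and for the oriented Grassmannians of $p$-planes in $\R^{p+q}$ with $p,q\geq3$, the group $\pi_1(H)$ has order two. We take for $\rho$ the identity of $\SO(n)$ in the first case, and the projection onto $\SO(p)$ in the second.
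\item[(iv)] For the types EII, EVI, EIX, FI and G, we have $H=(\mathrm{SU}(2)\times H')/\langle(-1,z)\rangle$, where $H'$ is simply connected and $z$ is central of order two. We take for $\rho$ the projection onto $\mathrm{SU}(2)/\{\pm1\}=\SO(3)$.
\end{enumerate}
In the last three cases, $H^2(M)$ has order two and $\rho$ is onto on fundamental groups. The generator is therefore algebraic. Together with EI, EV and EVIII, these cases exhaust the list.
\end{proof}

\end{document}
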